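\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\qquad Q.E.D.\medskip}
\begin{document}
\title{Handle additions producing essential surfaces\\ of every large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiu and Wang constructed a small hyperbolic 3-manifold for which, given $g\ge2$, infinitely many separating handle additions produce an essential closed surface of genus $g$. We show that this happens, for all large $g$, in every hyperbolic 3-manifold with exactly one non-toral boundary component. For an arbitrary non-toral boundary component $F$, it happens if and only if some essential surface has non-empty boundary contained in $F$. We determine the genus from which it happens up to a factor depending only on the genus of $F$. For every $n\ge2$ we also give a small hyperbolic knot in the handlebody of genus $n$ for which all $g\ge2$ occur.
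\\ Keywords. Handle addition, Essential surface, Small knot.
\end{abstract}

\sect{\S 1. Introduction.}

Unless we say otherwise, 3-manifolds are compact and orientable, and surfaces in them are orientable and properly embedded. A connected surface is {\it essential} if it is incompressible, $\partial$-incompressible and not boundary-parallel; a sphere is essential if it bounds no ball. We call $M$ {\it hyperbolic} if deleting its boundary tori leaves a complete hyperbolic manifold of finite volume with geodesic boundary. When $\partial M\ne\emptyset$, a manifold other than a ball is hyperbolic exactly when it has no essential sphere, disc, annulus or torus (Thurston). We call $M$ {\it small} if it has no essential closed surface. A knot is hyperbolic, or small, if its exterior is.

A {\it slope} is the isotopy class of an essential simple closed curve $r\subset\partial M$, and $M(r)$ is the result of adding a 2-handle along $r$. A separating slope has {\it type} $h$ if it bounds a subsurface of genus $h$. Qiu and Wang [QW1, QW2] studied the following problem.

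\st{Question.} If the hyperbolic manifold $M$ has no essential closed surface of genus $g$, for how many slopes $r$ does $M(r)$ have one?

\medskip
Call a closed surface in $M(r)$ {\it new} if it is essential and cannot be isotoped into $M$. In the setting of the Question, every essential closed surface of genus $g$ in $M(r)$ is new.

\st{Theorem 1.} {\it Let $M$ be hyperbolic, and let $F$ be a component of $\partial M$ of genus $n\ge2$ with $|\chi(F)|>|\chi(\partial M-F)|$; for instance, let all other components be tori. Then for every sufficiently large $g$ and every $1\le h<n$, there are infinitely many separating slopes $r\subset F$ of type $h$ such that $M(r)$ is hyperbolic and contains a new separating surface of genus $g$.}

\medskip
This follows from an exact criterion. Let $\kappa=\kappa(M,F)$ be the least value of $-\chi(R)$ over the essential surfaces $R\subset M$ with $\emptyset\ne\partial R\subset F$. Put $\kappa=\infty$ if there is no such surface.

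\st{Theorem 2.} {\it For each $n\ge2$ there is a constant $A_n$ with the following property. Let $M$ be hyperbolic and let $F$ be any component of $\partial M$ of genus $n$.

(1) If $\kappa=\infty$, there is no slope $r\subset F$ for which $M(r)$ contains a new surface.

(2) If $\kappa<\infty$, the conclusion of Theorem 1 holds for every $g\ge A_n\kappa$.

(3) If $2g-2<\kappa$, there are only finitely many separating slopes $r\subset F$ for which $M(r)$ contains a new surface of genus $g$.}

\medskip
The whole range $g\ge2$ is attained in every boundary genus.

\st{Theorem 3.} {\it For every $n\ge2$, the handlebody of genus $n$ contains a small hyperbolic knot whose exterior $M$ has the following property. For every $g\ge2$ there are infinitely many separating slopes $r$ such that $M(r)$ is hyperbolic and contains an essential separating closed surface of genus $g$. Some small hyperbolic manifold with connected boundary of genus $n$ has the same property.}

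\medskip
One might hope for this property in every hyperbolic manifold with non-toral boundary. That fails in two ways.

\st{Theorem 4.} {\it (1) There is a small hyperbolic manifold $M$, bounded by four surfaces of genus two, such that $M(r)$ is small for every slope $r\subset\partial M$.

(2) For all $n\ge2$ and $g_1$ there is a hyperbolic $M$ with connected boundary of genus $n$ such that $M(r)$ contains an essential closed surface of genus at most $g_1$ for only finitely many separating slopes $r$.}

\st{Comments.} (1) If $\partial M$ is a torus, the number in the Question is finite by Hatcher's theorem [Ha]. On a boundary component of higher genus, Scharlemann and Wu [SW, Theorem 3.4] proved that $M(r)$ is hyperbolic for all but finitely many separating slopes. We use this theorem. See [L] for attaching handlebodies and [Gu] for recent work on the reducible case.

(2) The closest earlier results are those of Qiu and Wang. Each concerns one knot in the handlebody of genus three, with $g$ even in [QW1] and $g\ge2$ arbitrary in [QW2]. The latter is the case $n=3$ of the first assertion of Theorem 3. Our examples for Theorem 3 belong to a class of small manifolds found by Frigerio, Martelli and Petronio [FMP].

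(3) Incompressible surfaces of large genus in handlebodies were built by Jaco, Howards and Qiu; see [Q, NS]. We take the nested tubes from [QW2]. Freedman, Howards and Wu [FHW] determined when a band can be added to a surface so that it stays incompressible. The idea of twisting the band along a curve is theirs, and Lemma 5.2 rests on the proof of their Theorem 4. The additional work here is to control a sequence of tubings so that it ends with a single boundary curve.

(4) We do not determine the best $A_n$. Nor do we know whether the inequality in Theorem 1 is the weakest possible one; in Theorem 4(1) we have $|\chi(\partial M-F)|=3|\chi(F)|$.

\st{Outline of the proofs and organization of the paper.} In Section 2 we state two propositions about tubing. With them we run a Euclidean algorithm on the numbers of parallel boundary curves of a surface, until one curve is left. Section 3 deduces Theorems 1 and 2. The two propositions are proved in Sections 4 and 5. Section 6 contains the examples.

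\sect{\S 2. Construction of a surface with connected boundary.}

In Sections 2--5, $M$ is hyperbolic and $F\subset\partial M$ is a component of genus $n\ge2$. The group $\Gamma=\pi_1(M)$ acts on the universal cover $\tilde M\subset\mathbb H^3$. The lifts of $F$ are geodesic planes with disjoint circles at infinity.

A {\it divider} is a possibly disconnected incompressible surface $S$ with two properties. First, each component has negative Euler characteristic and non-empty boundary contained in $F$. Second, $M=P_1\cup_SP_2$, where each component of $S$ has $P_1$ on one side and $P_2$ on the other.

The closures of the components of $F-\partial S$ are the {\it regions} of $S$, and the boundary curves of a region are its {\it sides}. A region is {\it large} if it is neither an annulus nor a pair of pants. A maximal set of mutually isotopic curves of $\partial S$ is a {\it family}, and their number is its {\it multiplicity}. There is a large region exactly when there are fewer than $3n-3$ families.

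A {\it sheet} is a component of the preimage of $S$ in $\tilde M$. No non-trivial element of $\Gamma$ preserves two boundary lines of one sheet. Hence:
\begin{equation}
\text{the two boundary lines of a lifted annular region lie in different sheets.}\tag{$*$}
\end{equation}

Let $c$ be a side of a non-annular region $T$. Take a lift $\tilde T$ and a boundary line $\tilde c$ of $\tilde T$ over $c$. We call $c$ a {\it free side} of $T$ if the stabilizer of $\tilde T$ does not preserve the sheet containing $\tilde c$. Equivalently, $\pi_1(T,x)\not\subset\pi_1(S,x)$ in $\pi_1(M,x)$ for $x\in c$. A region is {\it free} if all its sides are free, and $S$ is {\it reduced} if all its non-annular regions are free.

To {\it tube} $S$ along a proper arc $\alpha$ of a region, add the band $N(\alpha)\subset F$ to $S$ and push the interior of the result into $M$. If $\alpha\subset P_1$, then $P_1$ is unchanged up to homeomorphism and $P_2$ gains a 1-handle.

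Suppose that $\alpha$ lies in a non-annular region $T$ and ends on the sides $c,c'$, which may coincide. Prolong $\alpha$ at both ends across the adjacent annular regions. It meets the curves $c=c_1,c_2,\dots$ at one end and $c'=c'_1,c'_2,\dots$ at the other. Let $\alpha^i$ be the prolongation ending on $c_i$ and $c'_i$. An integer $k\ge1$ is {\it allowed} if it is at most the multiplicities of the families of $c$ and $c'$; if $c\ne c'$ lie in one family, we require that $k$ be at most half its multiplicity. Let $S(\alpha,k)$ be the result of tubing along $\alpha^1,\dots,\alpha^k$ in this order.

This operation cuts $T$ along $\alpha$ to a surface $T^-$. Let $A,A'$ be the regions just beyond $c_k,c'_k$. The last band joins them into a region $T^+$. (If $A$ or $A'$ is $T$, then $T^-$ becomes part of $T^+$.) All other newly formed regions are annuli.

\st{Proposition 2.1.} {\it Let $T$ be a large free region of a divider $S$. Let $c,c'$ be two different sides of $T$, or let $c=c'$ be its only side. Let $k$ be allowed. Then there is a non-separating arc $\alpha\subset T$ from $c$ to $c'$ such that $S'=S(\alpha,k)$ is a divider and:

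(1) a region of $S$ which is also a region of $S'$ keeps its free sides;

(2) if $T^-$ is a non-annular region of $S'$, it is free;

(3) if $A$ is not an annulus and $c_k$ is a free side of $A$, then $T^+$ is free;

(4) if $A$ is an annulus, the side of $T^+$ which meets $c_{k+1}$ is free.

\noindent Such arcs give infinitely many isotopy classes of $\partial S'$.}

\st{Proposition 2.2.} {\it If $\kappa<\infty$, there is a reduced divider $S$ which has a large region and satisfies $|\chi(S)|\le16\kappa$.}

\medskip
Proposition 2.1 gives three moves which take reduced dividers to reduced dividers.

{\it Join.} Let a large region have sides $c,c'$ in different families, of multiplicities $m\le m'$. Take $k=m$. The first family disappears, the second keeps $m'-m$ curves, and a new family of multiplicity $m$ appears. We have $\chi(T^+)\le-2$. If $m<m'$, then $T^+$ has a side in the second family and a side in the new one.

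{\it Split.} Let a region of genus $h$ have just one side, in a family of multiplicity $m$. Take $k=m$. If $h\ge2$, the family is replaced by two non-separating families of multiplicity $m$. If $h=1$, it is replaced by one non-separating family of multiplicity $2m$. Again $\chi(T^+)\le-2$, and $T^-$ has genus $h-1$.

{\it Close.} Let $\partial S$ be a single non-separating family. Its multiplicity $m$ is even, because the regions lie alternately in $P_1$ and $P_2$. Take $k=m/2$. The new boundary is one separating family of multiplicity $m/2$. The region $T^+$ is a once-punctured torus, and it is free by (4).

Repeated joins carry out the Euclidean algorithm. So two families which contain sides of one large region can be {\it merged}: they are replaced by one family of multiplicity $\gcd(m,m')$, the other families are unchanged, and some region has $\chi\le-2$ afterwards.

\st{Lemma 2.3.} {\it Let $S$ be reduced and have a region with $\chi\le-2$. Then joins and splits turn $S$ into a reduced divider with a single family, still having a region with $\chi\le-2$. The multiplicity of this family is the greatest common divisor of the multiplicities of $S$.}

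\st{Proof.} Suppose there are at least two families. We lower their number by a sequence of moves which ends with a merger and keeps the greatest common divisor. If some large region has sides in different families, we merge those.

Otherwise take a region $T$ with $\chi(T)\le-2$. A non-annular region whose only sides are the two ends of one family would, together with annuli, fill $F$. So $T$ has one side, and its genus is at least two. The next non-annular region $A$ has a side $d$ in another family. Split in $T$, obtaining families $x$ and $y$. The region $T^+$ has a side in $x$ and the side $d$; merge their families. The number of families is now what it was at first.

The family $y$ still borders a region of positive genus. Indeed, it bordered $T^-$, and a join only enlarges regions or cuts one along an arc between different sides. Since $y$ is non-separating and is not the only family, this region has a side in another family. Merge once more.\qed

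\st{Lemma 2.4.} {\it If a reduced divider $S$ has a large region, then there is a reduced divider with connected boundary and genus at most $B_n|\chi(S)|$, where $B_n$ depends only on $n$.}

\st{Proof.} If no region has $\chi\le-2$, some region is a once-punctured torus, and we split there. Apply Lemma 2.3, and close if the resulting family is non-separating. We now have one separating family, of multiplicity $m$. Suppose $m>1$. Let $T_1,T_2$ be the non-annular regions, the genus of $T_1$ being at least that of $T_2$.

Apply Proposition 2.1 in $T_1$ with $k=1$. The region $T_2$ stays free. The region $T^+$ is a pair of pants, and by (4) its side in the old family is free. Next apply Proposition 2.1 in $T_2$ with $k=m-1$. This time $A$ is that pair of pants, so (3) applies. The result is reduced, and one of its regions is a four-punctured sphere.

If $n\ge3$, the first step created families of multiplicity one, so Lemma 2.3 gives a connected boundary. If $n=2$, the multiplicities are $2$ and $2m-2$. Lemma 2.3 then gives one family of multiplicity two. It is non-separating because some region has $\chi\le-2$, and we close.

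It remains to count the tubes. Initially $|\partial S|\le3|\chi(S)|$. Each tube in a join or a closing lowers the number of boundary curves by one. There are at most $4n$ other steps. In those, each tube raises the number by one, and the whole step at most doubles it. So the number of tubes is at most $|\chi(S)|$ times a constant depending on $n$. Each tube lowers $\chi$ by one.\qed

\sect{\S 3. Proofs of Theorems 1 and 2, assuming Propositions 2.1 and 2.2.}

We use the Handle Addition Lemma [Ja, CG] in the following form (see [FHW, Lemma 2]). {\it Let $P$ be irreducible, $G\subset\partial P$ a surface, and $c\subset G$ a simple closed curve. If $G$ is compressible and $G-c$ is incompressible, then the surface $G(c)$ obtained by surgery along $c$ is incompressible in $P(c)$.}

If a divider $S$ has connected boundary $r$, let $\hat S\subset M(r)$ be its union with the core of the 2-handle.

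\st{Lemma 3.1.} {\it Let $S$ be a reduced divider of genus $g$ with connected boundary, and let $P_1\cap F$ have genus $h$. There are reduced dividers $S'$ of genus $g+1$ with connected boundary, of each of the following kinds.

(1) The genus of $P_1\cap F$ is still $h$, and $\hat S'$ is incompressible in $M(\partial S')$. Infinitely many slopes $\partial S'$ occur.

(2) If $h\ge2$, the genus of $P_1\cap F$ becomes $h-1$.}

\st{Proof.} Split in $P_1\cap F$. There are now two boundary curves and two regions, $T^-\subset P_1$ of genus $h-1$ and $T^+\subset P_2$ of genus $n-h$. For (2), join in $T^-$. For (1), join in $T^+$, or close if $h=1$. Proposition 2.1 provides infinitely many slopes $r=\partial S'$.

In case (1) each $P_i$ has gained a 1-handle. Hence the closed surface $S'\cup(P_i\cap F)$ is compressible in $P_i$. The complement of $r$ in this surface is incompressible, since $S'$ and $F$ are. By the Handle Addition Lemma, $\hat S'$ is incompressible in both $P_i(r)$, and so in $M(r)$.\qed

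\st{Proof of Theorem 2(2).} Put $A_n=16B_n+n$. Proposition 2.2 and Lemma 2.4 give a reduced divider with connected boundary and genus at most $16B_n\kappa$. At most $n-2$ applications of Lemma 3.1(2), to $P_1$ or to $P_2$, give it a boundary of type $h$. We then apply Lemma 3.1(1), at least once, until the genus is $g$. This yields infinitely many slopes $r$ of type $h$, each with an incompressible surface $\hat S\subset M(r)$ of genus $g$.

The surface $\hat S$ separates the two boundary components of $M(r)$ that come from $F$. So it cannot be isotoped into $M$. If it were boundary-parallel, it would be parallel to one of those two components, which is impossible since $g\ge n$. By [SW], all but finitely many of the $M(r)$ are hyperbolic.\qed

Write $M(r)=M\cup_FC$, where the compression body $C$ is a collar of $F$ together with the 2-handle.

\st{Lemma 3.2.} {\it If $M(r)$ is irreducible, a new surface $X$ can be isotoped so that $X\cap M$ is a non-empty union of essential surfaces with non-empty boundary. If $M(r)$ is reducible, some essential sphere $X$ has this form.}

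\st{Proof.} Choose $X$, within its isotopy class or among all essential spheres respectively, to meet $C$ in the least possible number of discs parallel to the core. Then $X\cap M$ is connected and incompressible and has non-empty boundary. Each $\partial$-compression of $X\cap M$ preserves incompressibility and is realized by an isotopy of $X$. Perform these as long as possible, and push the boundary-parallel components into $C$. Some component remains, because $C$ is irreducible and its closed incompressible surfaces are parallel into $\partial M(r)$.\qed

\st{Proof of Theorem 2(1) and (3).} Part (1) follows from Lemma 3.2. For (3) we use an area estimate of the kind in [HWZ]. By [SW] we may assume that $M(r)$ is irreducible. Let $X$ be new of genus $g$, and let $R=X\cap M$ be as in Lemma 3.2. If $X\cap C$ has $d$ disc components, then
$$\kappa\le-\chi(R)\le2g-2+d,$$
so $d\ge1$. Since $r$ is separating, every essential disc of $C$ has boundary isotopic to $r$.

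Let $\delta>0$ be the least distance between two lifts of $F$. Every essential arc of $R$ lifts to an arc between different lifts of $F$. Cut $R$ into hexagons along essential arcs, and homotope the arcs to common perpendiculars and the hexagons to geodesic right-angled hexagons. This gives $R$ a hyperbolic metric with geodesic boundary in which essential arcs have length at least $\delta$. So $\partial R$ has an embedded open collar of width $\delta/2$. If $\ell(r)$ is the geodesic length of $r$ in $F$, then
$$d\,\ell(r)\sinh(\delta/2)\le2\pi(2g-2+d).$$
This bounds $\ell(r)$ in terms of $M$ and $g$.\qed

\st{Proof of Theorem 1.} It suffices to show that $\kappa<\infty$. Let $F_1,\dots,F_s$ be the other non-toral boundary components. By Ahlfors--Bers theory (see [MT]), the quasiconformal deformations of $\Gamma$ are parametrized holomorphically by the product $\mathcal T(F)\times\prod\mathcal T(F_j)$ of Teichm\"uller spaces. Fix all coordinates except the first. Each $\pi_1(F_j)$ is quasi-Fuchsian. One of its two Bers coordinates is fixed, and the other is a holomorphic function on $\mathcal T(F)$. By hypothesis $\dim\mathcal T(F)>\sum\dim\mathcal T(F_j)$, so these functions are simultaneously constant on an infinite set.

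Lift the corresponding representations to $SL_2(\mathbb C)$. The torus groups remain parabolic, and there are finitely many choices of signs. So we get infinitely many characters of $\Gamma$ which agree on each component of $\partial M-F$ and differ on $\pi_1(F)$. Hence the character variety contains a curve on which the characters of those components are constant, while the trace of some $a\in\pi_1(F)$ is not.

Take an ideal point at which this trace has a pole. By Culler and Shalen [CS], $\Gamma$ acts on a tree so that $a$ fixes no vertex, while the group of each component of $\partial M-F$ fixes one. They also associate to this action a system of essential surfaces, disjoint from $\partial M-F$, such that the group of each complementary piece fixes a vertex. Because of $a$, this system meets $F$.\qed

\sect{\S 4. Twisted tubes preserve incompressibility and free sides.}

We prove Proposition 2.1. Finitely generated subgroups of $\Gamma$ are geometrically finite (Thurston; see [MT]). We need two consequences of the theorem of Susskind and Swarup [SS]. The intersection of two finitely generated subgroups of $\Gamma$ is finitely generated. If the limit set of such a subgroup contains a fixed point of a loxodromic $t\in\Gamma$, then the subgroup contains a non-trivial power of $t$.

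We write $\Lambda(\Sigma)\subset S^2$ for the limit set of the stabilizer of a sheet $\Sigma$. A sheet is {\it adjacent} to a lifted region $\tilde T$ if it contains a boundary line of $\tilde T$.

\st{Lemma 4.1.} {\it Let $\Sigma_1,\Sigma_2$ be sheets adjacent to $\tilde T$. Suppose that $a_i\in\Gamma$ preserves both $\tilde T$ and $\Sigma_i$, and that the axes of $a_1$ and $a_2$ cross. Then $\Sigma_1=\Sigma_2$.}

\st{Proof.} Cut $\tilde M$ along all sheets, and let $\tilde P$ be the piece containing $\tilde T$. It is simply connected. So there is a proper $a_i$-equivariant map of a strip $\mathbb R\times I$ to $\tilde P$, taking one edge to the interior of $\tilde T$ and the other to the interior of $\Sigma_i$. Each strip stays within bounded distance of the corresponding axis, so the two strips meet in a compact set. In general position their intersection is a compact 1-manifold, which has an even number of endpoints. An odd number of these lie in $\tilde T$, since the axes cross. Hence $\Sigma_1$ meets $\Sigma_2$.\qed

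\st{Lemma 4.2.} {\it Let $T$ be a large free region and $\gamma_0\subset T$ an essential non-peripheral simple closed curve. There is a homeomorphism of $T$, fixing $\partial T$, which takes $\gamma_0$ to a curve $\gamma$ with the following properties.

(a) No non-trivial element preserves both a lift of $\gamma$ in $\tilde T$ and a sheet adjacent to $\tilde T$.

(b) Any two boundary lines of $\tilde T$ which lie in one sheet are separated by a lift of $\gamma$.}

\st{Proof.} Let $J$ be the stabilizer of $\tilde T$, and identify $\tilde T$ equivariantly with the convex hull of the limit set of $J$. For an adjacent sheet $\Sigma$, let $W_\Sigma\subset\tilde T$ be the convex hull of the limit set of $J\cap\mathrm{Stab}(\Sigma)$. It contains every boundary line common to $\tilde T$ and $\Sigma$.

Complete geodesics in $W_\Sigma$ are limits of axes of this group. So by Lemma 4.1, complete geodesics in the hulls of different sheets do not cross. In particular $W_\Sigma\ne\tilde T$. Otherwise $W_{a\Sigma}=\tilde T$, and so $a\Sigma=\Sigma$, for all $a\in J$, although $T$ is free.

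If each $W_\Sigma$ is a single line, take $\gamma=\gamma_0$. If not, some $W_\Sigma$ has a boundary geodesic which is not a boundary line of $\tilde T$. By finite generation this geodesic is an axis. None of its $J$-translates crosses a complete geodesic of any hull. Thus it covers a simple non-peripheral closed geodesic $\lambda\subset T$.

Apply a high power of a pseudo-Anosov map to $\gamma_0$, so that its image $\gamma$ and $\lambda$ fill $T$. Each lift of $\gamma$ crosses a lift of $\lambda$, and so lies in no hull. This proves (a). Any two boundary lines of $\tilde T$ are separated by a lift of $\gamma$ or of $\lambda$, and the second is impossible if they lie in one hull. This proves (b).\qed

Now let $S,T,c,c',k$ be as in Proposition 2.1. Choose a non-separating arc $\alpha\subset T$ from $c$ to $c'$, and a non-peripheral simple closed curve $\gamma\subset T$ which crosses it once, as follows.

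If $T$ is planar, let $\gamma$ separate $c$ and one more side from the remaining sides, which include $c'$. If $T$ has positive genus and $c\ne c'$, let $\gamma$ be a band sum of $c$ with a non-separating curve, where this curve and the band miss $\alpha$. If $c=c'$, take any curve crossing $\alpha$ once. In the last two cases $T-(\alpha\cup\gamma)$ is connected, and it contains a non-separating curve of $T$ unless $T$ is a once-punctured torus.

Move $\alpha$ and $\gamma$ by the homeomorphism of Lemma 4.2, so that (a) and (b) hold. Let $\tau$ be the Dehn twist along $\gamma$, and put $S_N=S(\tau^N\alpha,k)$. Orient $\gamma$ in the direction in which $\tau\alpha$ follows it when traversed from the $c$-end to the $c'$-end.

A {\it foot} is a lift $y$ of an endpoint of some $\alpha^i$, $1\le i\le k$, and $i$ is its {\it depth}. The lift of $\alpha^i$ ending at $y$ crosses exactly one lift of $\gamma$. Let $p(y)\in S^2$ be the forward endpoint of that lift of $\gamma$ if $y$ is at the $c$-end, and the backward endpoint if $y$ is at the $c'$-end.

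Form a graph whose vertices are the sheets of $S$ and whose edges are the lifts of the arcs $\tau^N\alpha^i$. Its components correspond to the sheets of $S_N$, and $S_N$ is incompressible if the graph is a forest. Write $\Sigma_N$ for the sheet of $S_N$ containing the sheet $\Sigma$ of $S$.

\st{Lemma 4.3.} {\it (1) $S_N$ is incompressible for large $N$.

(2) Given sheets $\Sigma\ne\Sigma'$ of $S$, we have $\Sigma_N\ne\Sigma'_N$ for large $N$.

(3) Suppose $\xi\notin\Lambda(\Sigma)$, and $\xi\ne p(y)$ for all feet $y\in\Sigma$. Then $\xi$ has a neighborhood which misses $\Lambda(\Sigma_N)$ for all large $N$.}

\st{Proof.} This is a Klein combination argument. Let $y\in\Sigma$ be a foot of depth $i$. Let $\tilde\gamma\subset\tilde T$ be the corresponding lift of $\gamma$, and let $t$ be the positive generator of its stabilizer. Consider the tree dual to the sheets. By $(*)$, the $i$ sheets met on the way from $\tilde T$ to $y$ form a path without backtracking. If $t^j$ preserves $\Sigma$, it fixes the first vertex and the last edge of this path, and hence the first edge. By (a), $j=0$. Therefore $p(y)\notin\Lambda(\Sigma)$.

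Suppose $z\in\Sigma$ is a foot with $p(z)=p(y)$. Then $z$ belongs to the same $\tilde\gamma$ and the same end. It also has the same depth, since the depth is determined by the distance from $\tilde T$ to $\Sigma$ in the tree. So $z=t^jy$ for some $j$, and thus $z=y$.

There are finitely many $\Gamma$-orbits of feet, and $\mathrm{Stab}(\Sigma)$ acts freely and properly discontinuously on $S^2-\Lambda(\Sigma)$. So we can choose closed round discs $D(y)$ about the points $p(y)$, equivariantly under $\Gamma$, such that the discs of the feet in any one sheet $\Sigma$ are disjoint from each other and from $\Lambda(\Sigma)$.

Let $y,y'$ be the $c$-end and the $c'$-end of a lift of $\alpha^i$. Then $y,t^Ny'$ are the ends of a lift of $\tau^N\alpha^i$. The points $p(y)$ and $p(y')$ are the attracting and repelling fixed points of $t$. Hence, for large $N$, the two discs at the ends of each edge of the graph cover $S^2$.

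Consider a path $\Sigma^0,\dots,\Sigma^q$ in the graph without backtracking, where $q\ge1$. Let its $j$-th edge have ends $y_j\in\Sigma^{j-1}$ and $y'_j\in\Sigma^j$. Since $y_{j+1}\ne y'_j$,
$$D(y_{j+1})\subset S^2-D(y'_j)\subset D(y_j),\qquad \Lambda(\Sigma^q)\subset S^2-D(y'_q)\subset D(y_q).$$
Thus $\Lambda(\Sigma^q)\subset D(y_1)$. In particular $\Sigma^q\ne\Sigma^0$, which proves (1).

For (2), choose the discs so small that all $D(y)$ with $y\in\Sigma$ have smaller spherical diameter than $\Lambda(\Sigma')$. For (3), choose them so small that all $D(y)$ with $y\in\Sigma$ miss a neighborhood of $\xi$. Both choices are possible by proper discontinuity. In (3), note that $\Lambda(\Sigma_N)$ lies in the closure of the union of the limit sets of the sheets of $S$ in $\Sigma_N$.\qed

Let $T^-$ be $T$ cut along $\alpha$, and put $T^-_N=\tau^N(T^-)$.

\st{Lemma 4.4.} {\it Suppose that $T^-$ is not an annulus. Let $w\in\partial T\cap\partial T^-$, and let $\Sigma$ be the sheet through a lift $\tilde w$ of $w$. For large $N$, the group $\pi_1(T^-_N,w)$, acting by way of $\tilde w$, does not preserve $\Sigma_N$.}

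\st{Proof.} Let $d$ be the side of $T$ containing $w$, and let $\tilde d\subset\partial\tilde T$ be its lift through $\tilde w$. Let $Y$ be the component of $T^--\gamma$ containing $w$.

Case 1. $T$ has positive genus, or $d\in\{c,c'\}$. Then $Y$ contains a non-separating curve of $T$, or a side of $T$ other than $d$. So some $a\in\pi_1(Y,w)$ moves $\tilde d$. No lift of $\gamma$ separates $\tilde d$ from $a\tilde d$. Hence $a\Sigma\ne\Sigma$ by (b). Since $\tau$ fixes $a$, Lemma 4.3(2) gives the result.

Case 2. $T$ is planar and $d\notin\{c,c'\}$. By symmetry assume that $\gamma$ does not separate $d$ from $c$. Take a path in $T^-$ from $w$ which crosses $\gamma$ once and ends on a side other than $c'$. Let $a$ be the loop which follows this path, goes around that side and returns. Let $\tilde\gamma$ be the lift of $\gamma$ crossed by the lifted path, and let $t$ be the positive generator of its stabilizer. Then $\tau^N(a)=t^Nat^{-N}$. The fixed points of this element converge to the attracting point $\xi$ of $t$.

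By (a), $\xi\notin\Lambda(\Sigma)$. Suppose that $\xi=p(y)$ for a foot $y\in\Sigma$. As $\Sigma$ is adjacent to $\tilde T$, the depth of $y$ is one. So $y$ lies on a lift of $c$ in $\partial\tilde T$, and no lift of $\gamma$ separates this line from $\tilde d$. That contradicts (b). By Lemma 4.3(3), $\tau^N(a)$ does not preserve $\Sigma_N$ for large $N$.\qed

\st{Proof of Proposition 2.1.} Take $S'=S_N$ with $N$ large. It is a divider by Lemma 4.3(1). Part (1) follows from Lemma 4.3(2), applied to one pair of sheets for each free side. Part (2) follows from Lemma 4.4.

For (3) and (4), consider the graph $c_k\cup\tau^N\alpha^k\cup c'_k$. It is a spine of an incompressible pair of pants in $F$. Its group preserves a lift $\tilde T^+$ and also the adjacent sheet $\Sigma^*$ of $S_N$ containing the corresponding lift of the last band. This group contains elements with crossing axes. Suppose that a side $e$ of $T^+$ is not free. Then $\mathrm{Stab}(\tilde T^+)$ preserves a sheet containing all the lifts of $e$ in $\partial\tilde T^+$. By Lemma 4.1 that sheet is $\Sigma^*$.

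In (3), if $A\ne T$, it follows that $\pi_1(A)$, based on $c_k$, preserves $\Sigma^*$. Since $c_k$ is a free side of $A$, this contradicts Lemma 4.3(2). If $A=T$, the same holds for $\pi_1(T^-_N)$, which contradicts Lemma 4.4. In (4), if $e$ meets $c_{k+1}$, then both boundary lines of a lift of $A$ belong to $\Sigma^*$. This contradicts $(*)$ and Lemma 4.3(2).

Finally, since $\gamma$ is non-peripheral, it meets the new boundary curves of $S(\alpha,k)$ essentially. So their images under the powers of $\tau$ lie in infinitely many isotopy classes.\qed

\sect{\S 5. An essential surface yields a reduced divider.}

\st{Lemma 5.1.} {\it If a non-annular region $T$ of a divider $S$ is not free, then $T$ is parallel to a subsurface of $S$. That is, there is an embedded $T\times I$ which meets $F$ in $T\times0$, a slightly shrunken copy of $T$, and meets $S$ in $T\times1$.}

\st{Proof.} Let $P$ be the piece of $M$ cut along $S$ which contains $T$. It is aspherical and $\pi_1$-injective in $M$. So $T$ is homotopic in $P$ into $S$. By the Characteristic Pair Theorem [JS], applied to $P$ with the disjoint boundary surfaces $T$ (shrunken) and $S\cap P$, the homotopy can be deformed into a component of the characteristic pair. This component meets $T$ in a surface carrying $\pi_1(T)$, so it is an $I$-bundle. It also meets $S$, so it is the required product.\qed

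An essential surface may cut $F$ into annuli and pairs of pants, leaving no room for twisting. The next two lemmas treat this case.

Let $R$ be essential, with $\partial R\subset F$ containing a pants decomposition of $F$. Let $S$ be the frontier of $N(R)$. It is a divider with even multiplicities. Let $Q$ be a region which is a pair of pants, with sides $d_1,d_2,d_3$. Let $P$ be the piece of $M$ cut along $S$ which contains $Q$. Put
$$G=Q\cup(S\cap P),\qquad G_i=G-d_i,\qquad G_{ij}=G-d_i-d_j.$$

\st{Lemma 5.2.} {\it At most one of $G_{12},G_{13},G_{23}$ is compressible in $P$. If $d_2$ and $d_3$ are isotopic in $F$, then $G_1$ or $G_{23}$ is incompressible.}

\st{Proof.} Let $\{i,j,l\}=\{1,2,3\}$. Call $i$ {\it tight} if $G_j(d_i)$ is incompressible in $P(d_i)$. This does not depend on the choice of $j$, since $d_j$ and $d_l$ are parallel in $G(d_i)$. The surface $G-\partial Q$ is incompressible. So the Handle Addition Lemma shows that $i$ is tight if $G_{jl}$ is compressible. It also shows that $i$ is tight if $G_j$ is compressible and $G_{ij}$ is not.

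Suppose that $i$ is tight and that $D$ is a compressing disc for $G_{ij}$. Then $\partial D$ bounds a disc in $G_j(d_i)$. It is not parallel to $d_i$, which is non-trivial in $M$. Hence $\partial D$ bounds a once-punctured torus $Z\subset G_j$ containing $d_i$. The image of $\pi_1(Z)$ in $\Gamma$ is abelian. The centralizer of $d_i$ in $\Gamma$ lies in $\pi_1(F)$, so it is generated by $d_i$. Thus some simple closed curve in $Z$ which crosses $d_i$ once is null-homotopic. By Dehn's lemma, $G_j$ has a compressing disc whose boundary crosses $d_i$ once.

Now suppose that $G_{23}$ and $G_{12}$ are compressible. Then $1$ and $3$ are tight. So $G_2$ has compressing discs $E,E'$, where $\partial E$ crosses $d_3$ once and $\partial E'$ crosses $d_1$ once. Compressing along $E$ has the same effect as adding a 2-handle along $d_3$. So the compressed surface is incompressible. Let $E^+,E^-$ be the copies of $E$ in it.

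Isotope $E'$, with boundary in $G_2$, to meet $E$ minimally. If they meet, an outermost disc of $E'$ gives an arc of $\partial E'$ with both ends on $E^+$, say. This arc cuts off a disc of the compressed surface, which contains $E^-$ by minimality. Again by minimality, every arc of $\partial E'$ leaving $E^-$ then ends on $E^+$. So $\partial E'$ has more endpoints on $E^+$ than on $E^-$, which is absurd.

Hence $\partial E'$ misses $E$ and bounds a disc in the compressed surface. Being non-separating, $\partial E'$ is parallel to $\partial E$. So $\partial E$ can be isotoped to cross each of $d_1,d_3$ once and to miss $d_2$. This gives a $\partial$-compression of $R$, a contradiction. The first assertion follows.

Suppose finally that $G_1$ and $G_{23}$ are compressible. Then $G_{12}$ and $G_{13}$ are not, so $2$ and $3$ are tight. The boundary of a compressing disc for $G_{23}$ therefore bounds two once-punctured tori. One contains $d_2$ and misses $d_3$, and the other contains $d_3$ and misses $d_2$. So $Q$ lies in a closed component of $G$ of genus two. The rest of this component is a copy of $R$ with boundary $\partial Q$. Since $\partial R$ contains a pants decomposition, $d_2$ and $d_3$ are not isotopic in $F$.\qed

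\st{Lemma 5.3.} {\it If $\kappa<\infty$, there is a connected incompressible surface $R$, not boundary-parallel, such that $\emptyset\ne\partial R\subset F$, the curves of $\partial R$ lie in fewer than $3n-3$ isotopy classes, and $|\chi(R)|\le8\kappa$.}

\st{Proof.} Take an essential $R$ realizing $\kappa$. We may assume that $\partial R$ contains a pants decomposition, and we use the notation above. At most two sides of $Q$ are isotopic in $F$. By Lemma 5.2, we can number the sides so that one of the following holds.

(i) $d_1$ is isotopic to neither $d_2$ nor $d_3$, and $G_{23}$ is incompressible. Let $\alpha\subset Q$ be the essential arc with both ends on $d_1$, and let $k$ be the multiplicity of the family of $d_1$.

(ii) $d_2$ is isotopic to $d_3$, and $G_1$ is incompressible. Let $\alpha\subset Q$ join $d_2$ to $d_3$, and let $k$ be half the multiplicity of their family.

In both cases $S(\alpha,k)$ has one family fewer than $S$. Put $S^0=S$ and $S^i=S(\alpha,i)$. We show by induction that $S^i$ is incompressible. Tubing never creates a compression in the piece which gains the 1-handle. So at each step we need only check that $S^i\cup N(\alpha^{i+1})$ is incompressible in the piece containing $\alpha^{i+1}$. For $i=0$ this is the assumption in (i) or (ii).

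Let $1\le i<k$. Let $U$ be the union of the one or two annular regions crossed by $\alpha^{i+1}-\alpha^i$. Of the two parts into which $S^{i-1}$ divides $M$, let $P'$ be the one containing $U$. After the $i$-th tubing it becomes $P'\cup_U(Y\times I)$. Here $Y$ is a pair of pants, and $U$ is identified with one or two components of $\partial Y\times I$. In this description $S^i\cup N(\alpha^{i+1})$ is $S^{i-1}\cup(Y\times\partial I)$.

Take a compressing disc for this surface meeting $U$ minimally. The intersection is non-empty and consists of spanning arcs of $U$. An outermost subdisc cannot lie in $Y\times I$, since no arc in $Y\times\partial I$ joins $Y\times0$ to $Y\times1$. It cannot lie in $P'$, by $(*)$. This completes the induction.

A component of $S^k$ contains a copy of $R$. So it contains a proper arc which is not homotopic into $F$ relative to its ends, and it is not boundary-parallel. Finally $k\le|\partial S|\le6\kappa$, so $|\chi(S^k)|\le8\kappa$.\qed

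\st{Proof of Proposition 2.2.} Among the surfaces $R$ in Lemma 5.3, choose one with $|\chi(R)|$ least. As $M$ is hyperbolic, $\chi(R)<0$. The frontier $S$ of $N(R)$ is a divider with a large region, and $|\chi(S)|\le16\kappa$.

Suppose that a non-annular region $T$ is not free. Take $T\times I$ from Lemma 5.1, and identify $R$ with the component of $S$ containing $T\times1$. Put
$$R^-=\bigl(R-\mathrm{int}(T\times1)\bigr)\cup(\partial T\times I).$$
Each component of $R^-$ is incompressible and has smaller $|\chi|$ than $R$. Its boundary is non-empty and consists of curves isotopic to curves of $\partial R$. By the choice of $R$, each component is boundary-parallel. So $R^-$ lies in a collar of $F$. Pushing $T\times1$ down through $T\times I$ isotopes $R$ into this collar. By [W, Corollary 3.2], an incompressible surface in $F\times I$ with boundary in one end is boundary-parallel. This contradiction shows that $S$ is reduced.\qed

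\sect{\S 6. The examples of Theorems 3 and 4.}

Let $\mathcal M_{n,j}$ be the class of orientable manifolds which are bounded by a surface $F$ of genus $n\ge2$ and $j$ tori, and which have an ideal triangulation with $n+j$ tetrahedra. By [FMP, \S1], each such $M$ is hyperbolic and small, and $H_1(M)=\mathbb Z^{n+j}$. If $j=1$, then $M$ is the exterior of a knot in the handlebody of genus $n$.

\st{Lemma 6.1.} {\it For $n\ge2$ and $j\in\{0,1\}$, some $M\in\mathcal M_{n,j}$ contains a once-punctured Klein bottle $R$ whose boundary is a non-separating curve in $F$.}

\st{Proof.} We use two blocks, each with two unglued faces. The block $L$ is the tetrahedron $0123$ with the face $012$ glued to the face $123$, preserving the order of the vertices. Call the resulting face $u$. The unglued faces are $f=013$ and $023$. Going around an edge inside $L$ leads from an edge of $f$ to an edge of $023$. There are three such {\it strands}:

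\begin{center}
\begin{tabular}{ll}
$01\to23$, & which crosses $u$ twice in one direction;\\
$13\to02$, & which crosses $u$ once, in the other direction;\\
$03\to03$, & which misses $u$.
\end{tabular}
\end{center}

The block $L_\infty$ is the cone on a torus made of two triangles. It has two tetrahedra, one interior edge and a vertex with torus link. It too has three strands, one around each edge of the base.

In either block the unglued faces form a torus. Consequently, if we cut an oriented triangulation along a face and insert a block compatibly with the orientations, the strands connect the three edges of the face by a transposition. By rotating the two gluings we can prescribe the transposition. For $L$ we can also prescribe where the strand $03$ ends.

We build triangulations in which all edges, apart from the interior edge of $L_\infty$ if that block is used, are identified to one edge $e$. Let $\mu$ be a small loop around $e$. We also arrange:

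\medskip
$(\dagger)$ There are two faces, with all their edges on $e$, such that in the cyclic sequence of their six crossings with $\mu$, each face has two consecutive crossings in the same direction.
\medskip

For $n=2$, glue the unglued faces of $L$ to those of a second block, which is $L$ if $j=0$ and $L_\infty$ if $j=1$. Do this so that the two transpositions compose to a 3-cycle. The strands form a single loop $\mu$, which always enters the first block through $f$. The strands $03$ and $01$ show that $f$ and $u$ satisfy $(\dagger)$.

For $n=3$, start from this triangulation. Number the edges of $u$ so that $\mu$ crosses $u$ positively at $1$, immediately afterwards positively at $2$, and negatively at $3$. Cut along $u$. Let $a_i$ and $b_i$ be the edges of the negative and the positive copy. The old loop $\mu$ falls into three arcs, joining $b_1$ to $a_2$, $b_2$ to $b_3$, and $a_3$ to $a_1$. Insert a copy of $L$ with strands $a_1b_3$, $a_2b_2$, $a_3b_1$, the last being its strand $03$. We obtain the single loop
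$$a_3,\ b_1,\ a_2,\ b_2,\ b_3,\ a_1.$$
It enters the new block at $a_3$ and next at $a_2$, without crossing the inner face of that block in between. So the negative copy of $u$ and the new inner face satisfy $(\dagger)$.

To pass from $n$ to $n+2$, cut along a face with all edges on $e$. Insert two copies of $L$ in series, with the same transposition. There is still a single loop, and the two new inner faces satisfy $(\dagger)$.

In every case both ends of $e$ lie at one vertex, since some triangle has all three edges on $e$. There are $n+j$ tetrahedra and $1+j$ edges. So the manifold $M$ obtained by truncating the vertices has $\chi(M)=1-n$, and $M\in\mathcal M_{n,j}$.

The two faces in $(\dagger)$ meet the frontier of $N(e)=D^2\times I$ in six vertical arcs. Discard their parts in $N(e)$, and join the arcs in pairs by three disjoint vertical strips. Two strips join the consecutive pairs in $(\dagger)$, and the third joins the remaining two arcs. The first two turn the faces into M\"obius bands, and the third connects these. The result is a once-punctured Klein bottle $R$ with $\partial R\subset F$.

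From $H_1(M)$ and $\chi(M)$ we get $\dim H_2(M;\mathbb Z_2)=j$. So this group is generated by boundary components, and $M$ contains no closed one-sided surface. Hence $\partial R$ bounds no subsurface of $F$.\qed

\st{Proof of Theorem 3.} Take $M$ and $R$ from Lemma 6.1. Put $P_2=N(R)$. Let $S$ be its frontier, a twice-punctured torus, and let $P_1$ be the other piece.

The surface $S$ is incompressible in the twisted $I$-bundle $P_2$. A compression in $P_1$ would give an annulus disjoint from $R$ with boundary $\partial S$. As $M$ is hyperbolic, this annulus would be parallel to $P_2\cap F$ across a solid torus. That solid torus would contain $R$, with $\partial R$ as a longitude, which is impossible in mod 2 homology. So $S$ is a divider.

Suppose that the region $T=P_1\cap F$ is not free. We have $\chi(T)=2-2n$ and $\chi(S)=-2$, so Lemma 5.1 shows that $T$ is parallel to all of $S$. Then $\pi_1(S)$ preserves a lift of $F$. So does $\pi_1(R)$, which has the same limit set. Hence $\partial R$ is a product of two squares in $\pi_1(F)$, although it is non-separating. Thus $S$ is reduced.

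The closed surface $S\cup T$ has genus $n+1$. It is compressible in $P_1$, for otherwise a parallel copy would be essential in the small manifold $M$. Now close $S$. We get reduced dividers of genus two with connected boundary, realizing infinitely many slopes. The piece $P_1$ is unchanged and $P_2$ gains a 1-handle. As in Lemma 3.1, the capped surfaces are incompressible. Repeating Lemma 3.1(1) gives the same for every $g\ge2$. Throughout, $P_1\cap F$ has genus $n-1$ and $P_2\cap F$ has genus one.

Let $S$ now denote one of these dividers, with boundary $r$. We check that $\hat S$ is not boundary-parallel. The piece $P_2(r)$ has a boundary torus, so it is not $\hat S\times I$. If $j=1$, the same applies to $P_1(r)$.

Let $j=0$. A closed incompressible surface in $P_1$ would be parallel to $F$. Then $S$ would lie in a collar of $F$ and be boundary-parallel, although it is reduced. So $P_1$ is a handlebody. Frohman [Fr] proved that an arc joining the two ends of $\hat S\times I$ is isotopic to a vertical arc if its exterior is a handlebody. If $P_1(r)$ were a product, we could apply this to the cocore of the 2-handle. Then $S$ would be parallel to $P_1\cap F$, again a contradiction.

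Finally, all but finitely many of the $M(r)$ are hyperbolic by [SW].\qed

\st{Proof of Theorem 4(1).} Take ten regular truncated hyperbolic tetrahedra $\Delta_a^\pm$, $a\in\mathbb Z_5$, with dihedral angles $\pi/5$. Label the vertices of each by $1,2,3,4$. Glue the face opposite $i$ in $\Delta_a^+$ to the face opposite $i$ in $\Delta^-_{a+i}$, preserving labels. The result $M$ is orientable.

Differences of distinct labels generate $\mathbb Z_5$. So there is exactly one edge for each pair of labels, and it has degree ten. Hence $M$ is hyperbolic with geodesic boundary. There is one boundary component $F_i$ for each label. It has ten triangles and three vertices, so its genus is two.

Let $R$ be an essential surface, closed or not, which misses three boundary components, say $F_1,F_2,F_3$. The group $\pi_1(M)$ acts on the tree dual to the lifts of $R$. Each lift of $F_1$, $F_2$ or $F_3$ determines a vertex of this tree. So each lifted tetrahedron determines three vertices $v_1,v_2,v_3$.

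The distances $d(v_i,v_l)$ are the same for all tetrahedra, since $M$ has only one edge with labels $i,l$. The median of $v_1,v_2,v_3$ is therefore determined by any two of them. Adjacent tetrahedra share at least two of them. So all tetrahedra have the same median, and $\pi_1(M)$ fixes it.

It follows that $R$ separates $M$, and that $\pi_1(R)$ maps isomorphically onto the group of one of the two pieces. That piece is $R\times I$ by [He1, Theorem 10.2], a contradiction. Thus $M$ is small and $\kappa(M,F_i)=\infty$ for all $i$. Now apply Theorem 2(1).\qed

\st{Proof of Theorem 4(2).} By Hempel [He2], some closed manifold has a Heegaard splitting of genus $n+1$ with distance greater than $2g_1+2$. From one handlebody remove a neighborhood of a connected rank $n$ subgraph of a spine. This gives a manifold $M$ with connected boundary of genus $n$, and the distance of the splitting does not decrease.

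By Scharlemann [S], the distance is at most $2-\chi(R)$ for every essential surface $R\subset M$. So $M$ is hyperbolic, it has no essential closed surface of genus at most $g_1$, and $\kappa>2g_1$. Now apply Theorem 2(3).\qed

\bigskip
\noindent{\bf References.}
\medskip

[CG] A. Casson and C. Gordon, Reducing Heegaard splittings, Topology Appl. 27 (1987), 275--283.

[CS] M. Culler and P. Shalen, Varieties of group representations and splittings of 3-manifolds, Ann. of Math. 117 (1983), 109--146.

[FHW] M. Freedman, H. Howards and Y.-Q. Wu, Extension of incompressible surfaces on the boundaries of 3-manifolds, Pacific J. Math. 194 (2000), 335--348.

[FMP] R. Frigerio, B. Martelli and C. Petronio, Dehn filling of cusped hyperbolic 3-manifolds with geodesic boundary, J. Differential Geom. 64 (2003), 425--455.

[Fr] C. Frohman, Minimal surfaces and Heegaard splittings of the three-torus, Pacific J. Math. 124 (1986), 119--130.

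[Gu] Q. Guo, Reducible handle additions along separating slopes, arXiv:2610.08145.

[Ha] A. Hatcher, On the boundary curves of incompressible surfaces, Pacific J. Math. 99 (1982), 373--377.

[He1] J. Hempel, 3-Manifolds, Ann. of Math. Studies 86, Princeton, 1976.

[He2] J. Hempel, 3-manifolds as viewed from the curve complex, Topology 40 (2001), 631--657.

[HWZ] J. Hass, S. Wang and Q. Zhou, On finiteness of the number of boundary slopes of immersed surfaces in 3-manifolds, Proc. Amer. Math. Soc. 130 (2002), 1851--1857.

[Ja] W. Jaco, Adding a 2-handle to a 3-manifold: an application to property R, Proc. Amer. Math. Soc. 92 (1984), 288--292.

[JS] W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[L] M. Lackenby, Attaching handlebodies to 3-manifolds, Geom. Topol. 6 (2002), 889--904.

[MT] K. Matsuzaki and M. Taniguchi, Hyperbolic manifolds and Kleinian groups, Oxford, 1998.

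[NS] J. Nogueira and H. Segerman, Incompressible surfaces in handlebodies and boundary reducible 3-manifolds, arXiv:0911.0207.

[Q] R. Qiu, Incompressible surfaces in handlebodies and closed 3-manifolds of Heegaard genus 2, Proc. Amer. Math. Soc. 128 (2000), 3091--3097.

[QW1] R. Qiu and S. Wang, Small knots and large handle additions, Comm. Anal. Geom. 13 (2005); arXiv:math/0402120.

[QW2] R. Qiu and S. Wang, Handle additions producing essential surfaces, Pacific J. Math. 229 (2007), 233--255.

[S] M. Scharlemann, Proximity in the curve complex: boundary reduction and bicompressible surfaces, Pacific J. Math. 228 (2006), 325--348.

[SS] P. Susskind and G. Swarup, Limit sets of geometrically finite hyperbolic groups, Amer. J. Math. 114 (1992), 233--250.

[SW] M. Scharlemann and Y.-Q. Wu, Hyperbolic manifolds and degenerating handle additions, J. Austral. Math. Soc. Ser. A 55 (1993), 72--89.

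[W] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\end{document}
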